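# Infinitely many ejection-collision orbits at fixed energy in the RTBP and in the Hill problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the planar circular restricted three-body problem we prove that, for every mass parameter $\mu\in(0,1)$ and every Jacobi constant $C\ge C_{L_1}$, each primary has infinitely many distinct ejection-collision orbits. This removes the alternative of a periodic collision orbit from a theorem of Frauenfelder and Zhao. The same conclusion holds for $C$ slightly below $C_{L_1}$ and for all $C\le\mu(1-\mu)$. In the Hill problem, and in the restricted problem with one small mass, there are infinitely many ejection-collision orbits at *every* energy. The main tool is an explicit region of the energy level whose boundary can be touched from inside only at a collision.

## 1. Introduction

An ejection-collision (EC) orbit of the planar circular restricted three-body problem (RTBP) leaves one of the primaries and falls back onto it, with no collision in between. The basic question is how many such orbits exist for given values of the mass parameter $\mu$ and the Jacobi constant $C$.

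M-Seara, Ollé, Rodríguez and Soler [17] found four EC orbits with $n$ maxima of the distance to the primary when $C\ge 3\mu+\hat Ln^{2/3}(1-\mu)^{2/3}$, with $\hat L$ a large constant. On a given energy level this yields finitely many orbits, and only close to the Kepler limit.

Our main result, Theorem 1, gives infinitely many EC orbits for all masses on every level $C\ge C_{L_1}$. It also covers the levels on which the neck at $L_1$ has just opened, and all levels $C\le\mu(1-\mu)$. Theorems 2 and 3 remove every restriction on the energy when one mass is small and in the Hill problem. No genericity or nondegeneracy is assumed. When neither mass is small, one bounded interval of values of $C$, contained in $(0,17/4)$, remains open.

The proof uses a region $N$ of the energy level in which the particle turns clockwise fast enough. It is an isolating block in the sense of Conley and Easton [10], except that orbits touch its boundary from inside at collisions. We show that if $N$ contained finitely many EC orbits, the time needed to cross it would be bounded. This is incompatible with the preservation of volume, because $N$ contains a periodic orbit in its interior. The shooting from the axis and the monotonicity of $\dot x-2y$ that we use go back to Birkhoff [4]. The range $C\le\mu(1-\mu)$ is treated separately, with classical arguments on minimal geodesics.

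Earlier results are of three kinds. Perturbative ones for large $C$ are in [8, 14, 16, 17, 18]. For small mass ratio, Guardia, Lamas and Seara [12] found arbitrarily large EC orbits at energies near zero; for orbits near collision with the small primary see [5, 13]. Computer-assisted proofs for particular parameters are in [2, 7].

The third kind uses contact topology. Frauenfelder and Zhao [11] proved that for every $\mu$ and every $C>C_{L_1}$ there are *either* infinitely many EC orbits *or* a periodic collision orbit. They obtain the same for the Hill problem below its critical energy. The alternative appears because the chords given by Floer homology might all be iterates of finitely many orbits. Ruck [19] proved a symmetric version with the same alternative, and Kang and Ruck treated energies slightly above the critical one (see [6]).

Colin, Hryniewicz and Rechtman [9] obtain infinitely many distinct chords for Reeb flows on closed three-manifolds that have a suitable Birkhoff section and more than two periodic orbits. They also give an example with only finitely many. Below the critical energy, Liu and Salomão [15] constructed sections for nearly equal masses, for small mass ratio and for the Hill problem. We use neither a global section nor a contact form to produce the orbits, and this lets us treat critical and noncompact levels.

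Section 2 recalls the equations and Section 3 states the results. A general criterion, Theorem 4, is proved in Section 4. Theorems 1 and 2 are proved in Sections 5 and 6, and Section 7 deals with the Hill problem. Some inequalities are left to the Appendix.

## 2. The planar RTBP, the Hill problem and the Levi-Civita regularization

In the synodical frame we place the primary $P_1$, of mass $m=1-\mu$, at $z=0$, and $P_2$, of mass $\mu$, at $z=1$. Write $z=x+iy=re^{i\phi}$ and $r_2=|z-1|$. The equations and the Jacobi constant are
$$\ddot x-2\dot y=\Omega_x,\qquad \ddot y+2\dot x=\Omega_y,\qquad C=2\Omega-\dot x^2-\dot y^2,\tag{1}$$
with
$$\Omega=m\Big(\frac{r^2}{2}+\frac1r\Big)+\mu\Big(\frac{r_2^2}{2}+\frac1{r_2}\Big).\tag{2}$$
This is the normalization of $C$ used in [17]. Replacing $\mu$ by $1-\mu$ exchanges the primaries. The equilibrium $L_1$ lies at $z=\ell\in(0,1)$, and $C_{L_1}=2\Omega(\ell,0)\le17/4$.

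The Hill problem, with its usual axes turned by $\pi/2$, is system (1) with $m=1$ and
$$\Omega=\tfrac32y^2+\tfrac1r.\tag{3}$$

To treat both problems together, fix $0<d\le\infty$. We call $\Omega$ *admissible* if it is even in $y$ and, for some $m>0$, the function $\Omega-m/r$ is real analytic near $\{r\le d\}$. For such $\Omega$ the following properties hold (see [20]).

1. System (1) has the symmetry $(t,x,y)\mapsto(-t,x,-y)$. An orbit that crosses the $x$ axis perpendicularly is therefore symmetric.

2. With $G=x\dot y-y\dot x+r^2$ and $\Gamma=\Omega_\phi=O(r)$,
$$\dot G=\Gamma,\qquad \ddot r=r\dot\phi^2+2r\dot\phi+\Omega_r.\tag{4}$$

3. The change $z=w^2$, $dt=4r\,ds$ gives, with $'=d/ds$,
$$w''+8ir\,w'=\nabla_w\big(2r(2\Omega-C)\big),\qquad |w'|^2=4r(2\Omega-C).\tag{5}$$

Let $\Sigma$ be the set of pairs $(w,w')$ with $r\le d$ that satisfy the second equation of (5), modulo $(w,w')\sim(-w,-w')$. The flow on $\Sigma$ is analytic. Since it is Hamiltonian, it preserves a smooth volume away from the equilibria. The collisions form the circle
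$$\Lambda=\{w=0,\ |w'|^2=8m\},$$
which has one point for each direction of ejection in the $z$ plane.

## 3. EC orbits and main theorems

**Definition.** An *EC orbit* of a primary is a collision-free solution on a bounded open time interval that tends to this primary at both ends. Solutions that differ by a time shift are identified. The orbit is *$n$-EC* if its distance to the primary has $n$ relative maxima. It is *retrograde* if its synodical polar angle about the primary is strictly decreasing.

In particular, a periodic collision orbit accounts for only finitely many EC orbits.

**Theorem 1.** *For every $\mu\in(0,1)$ there is $\delta>0$ such that each primary has*

*(a) infinitely many retrograde EC orbits on every level $C>C_{L_1}-\delta$;*

*(b) infinitely many symmetric EC orbits on every level $C\le\mu(1-\mu)$.*

**Corollary.** *For every $\mu\in(0,1)$ and all but countably many $C>C_{L_1}$, each primary has retrograde $n$-EC orbits for infinitely many $n$.*

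**Theorem 2.** *There is $\mu_0>0$ such that, if one of the masses is smaller than $\mu_0$, then for every $C\in\mathbb R$ at least one primary has infinitely many EC orbits with Jacobi constant $C$.*

**Theorem 3.** *The Hill problem has infinitely many retrograde EC orbits for every value of its Jacobi constant.*

Theorem 1(a), Theorem 3 and part of Theorem 2 come from a single criterion. For constants $\alpha,\beta\in(0,1)$ put
$$F=x\dot y-y\dot x+\alpha x^2+\beta y^2,\qquad N=\{F\le0\}\subset\Sigma.$$
Since $x\dot y-y\dot x=\frac12\operatorname{Im}(\bar ww')$, the function $F$ is analytic on $\Sigma$ and vanishes on $\Lambda$.

**Theorem 4.** *Let $\Omega$ be admissible and let $C\in\mathbb R$. Assume:*

*(H1) either $d<\infty$ and $F>0$ at the points of $\Sigma$ with $r=d$, or $d=\infty$ and $\Omega/r^2$ is bounded above for $r\ge1$;*

*(H2) $\ddot F>0$ at every point of $\Sigma\setminus\Lambda$ where $F=\dot F=0$;*

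*(H3) $\Omega_x<0$ for $x>0$, $r<d$.*

*Then $N$ contains infinitely many EC orbits, and they are retrograde.*

## 4. Proof of Theorem 4

The letter $c$ denotes positive constants. Put $\kappa=\min(\alpha,\beta)$ and $g=(1-\alpha)x^2+(1-\beta)y^2$, so that $F=G-g$. Then
$$\dot\phi\le-\kappa\ \text{ on }N\setminus\Lambda,\qquad\quad \dot F=-2(1-\alpha)x\dot x\ \text{ when }y=0.\tag{6}$$
In particular, orbits in $N$ are retrograde and $N$ contains no equilibrium.

### The boundary of $N$

An *arc* is a piece of regularized orbit contained in $N$ and defined on a nontrivial compact interval. Its *length* is measured in $s$ and its *duration* in $t$. Its *winding* is $W=\int|\dot\phi|\,dt$, which is at least $\kappa$ times its duration.

A point of $\{F=0\}\setminus\Lambda$ is an *entry point* if $\dot F<0$ and an *exit point* if $\dot F>0$. Hypothesis (H2) has the following consequence.

> $(*)$ On an arc, a zero of $F$ which is not a collision is either the initial point, and then an entry point, or the final point, and then an exit point.

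A *passage* is a collision-free arc from an entry point to an exit point. An *ejection arc* goes from $\Lambda$ to an exit point with no further collision. A *collision arc* is the symmetric image of an ejection arc.

By (H1) and (H3), the function $2\Omega(x,0)-C-\alpha^2x^2$ decreases strictly on $(0,d)$ and has a unique zero $x_0$. Hence arcs meet the positive $x$ axis only in $(0,x_0]$.

For $0<x\le x_0$ let $p_x\in\Sigma$ be the point with position $(x,0)$, $\dot x=0$ and $\dot y<0$. Then $F(p_x)<0$ for $x<x_0$, while $F=\dot F=0$ at $p_{x_0}$. By (H2), for $x$ close to $x_0$ and smaller than it, $p_x$ lies on a passage of small winding. As $x\to0$, the point $p_x$ tends to the point of $\Lambda$ with $w'=-i\sqrt{8m}$, which is the ejection along the negative $x$ axis.

**Lemma 1.** *There is $s_0>0$ such that $r'>0$ and $F<0$ for $0<s\le s_0$ along the orbit of any point of $\Lambda$, and along the orbit of $p_x$ for small $x$.*

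*Proof.* At these points $r'=0$ and $G\le0$. Near $\Lambda$ we have $r''=2|w'|^2+O(|w|)>0$, so $r$ increases for a uniform time. During this time $G'=4r\Gamma$ gives $G(s)\le cs\,r(s)^2$. This is smaller than $g$ if $s_0$ is small. ∎

By transversality, the initial points of passages form an open subset of the surface of entry points. By Lemma 1, the initial points of ejection arcs form an open subset of $\Lambda$. In both cases the arc and its winding depend continuously on the initial point. For ejection arcs this uses $\phi=2\arg(w(s)/s)$.

### Lengths and windings

**Lemma 2.**

*(i) A sequence of arcs of bounded length that meet a fixed compact set has a subsequence converging to an arc or to a point.*

*(ii) Every arc has length at most $c(1+W)$.*

*(iii) The set $A$ of points whose whole backward orbit lies in $N$ is compact.*

*Proof.* If $d<\infty$, then $N$ is compact and disjoint from $\{r=d\}$. If $d=\infty$, then $|\dot z|\le cr$ for $r\ge1$, so $r$ grows at most exponentially in $t$. Moreover, an arc of duration $2\pi/\kappa$ contains a collision or meets the positive $x$ axis, so it has a point with $r\le x_0$. In both cases, therefore, all arcs of duration at least $2\pi/\kappa$ lie in one compact set, and a solution of (5) can be continued as long as it stays in $N$. This gives (i).

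By (i), the arcs of length one that meet $\{r\le1\}$ form a compact family. Their durations are positive because collisions are isolated, so they have a positive lower bound. The other arcs of length one have duration at least $4$. Thus the length of an arc is at most $c(1+\text{duration})$, which gives (ii).

It also follows that backward orbits contained in $N$ have infinite duration. Hence the closed set $A$ is bounded. ∎

**Lemma 3.** *Let collision-free arcs $\gamma_k$ converge to an arc $\gamma$.*

*(i) If $\gamma$ has a collision at an interior point, then $\liminf W(\gamma_k)\ge2\pi$.*

*(ii) If $\gamma$ has exactly one collision, then $\limsup W(\gamma_k)\le W(\gamma)+4\pi$.*

*Proof.* Let the collision occur at $s=0$, and recall that $\phi=2\arg w$ is monotone on $\gamma_k$. The directions of $w(\epsilon)$ and $w(-\epsilon)$ become opposite as $\epsilon\to0$, which gives (i).

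For small $\epsilon$ and large $k$, the function $\operatorname{Re}\big(\overline{w'(0)}\,w_k(s)\big)$ is strictly increasing on $|s|\le\epsilon$. There $w_k$ meets a fixed line through the origin at most once, so its argument varies by at most $2\pi$. Outside this interval the windings converge. This gives (ii). ∎

### A periodic orbit inside $N$

**Lemma 4.** *For some $x\in(0,x_0)$ the orbit $\Pi$ of $p_x$ is periodic and lies in $\{F<0\}$.*

*Proof.* Let $X$ be the open set of those $x\in(0,x_0)$ for which the orbit of $p_x$ reaches $\phi=-\pi$, with $F<0$ up to and including that instant. Let $\rho(x)$ be the value of $r'$ at that instant. It is continuous on $X$.

The orbit ejected along the negative axis enters $\{y>0\}$ at once, by (6). Hence, for small $x$, the orbit of $p_x$ reaches $\phi=-\pi$ before the time $s_0$. By Lemma 1, small values of $x$ belong to $X$ and have $\rho(x)>0$.

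Let $(0,x_1)$ be the corresponding component of $X$. We have $x_1<x_0$, since the passages near $p_{x_0}$ have small winding. Take $x_k\uparrow x_1$. The corresponding arcs $\gamma_k$ have winding $\pi$, so by Lemma 2 we may assume that they converge to an arc $\gamma$. By Lemma 3(i), $\gamma$ has no interior collision. There are two cases.

- *The final point of $\gamma$ is not a collision.* Since $x_1\notin X$, it is an exit point on the negative axis. By (6), $r'<0$ there.
- *The final point is a collision.* Choose $\arg w=\phi/2$. Along $\gamma$ this tends to some $\psi\in[-\pi/2,0)$, so at the collision $w'=-\sqrt{8m}\,e^{i\psi}$ has positive imaginary part. At the end of $\gamma_k$ we have $w=-i|w|$, and so $r'=-2|w|\operatorname{Im}w'$.

In both cases $\rho(x_k)<0$ for large $k$. Therefore $\rho$ has a zero in $(0,x_1)$. The corresponding orbit crosses the axis perpendicularly twice, so it is periodic. By symmetry it lies in $\{F<0\}$. ∎

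### Families of arcs

The next lemma says that the winding cannot grow much without a collision.

**Lemma 5.** *Let $\gamma_\lambda$, $0\le\lambda\le1$, be a continuous family of passages, or a continuous family of ejection arcs whose initial points avoid some point of $\Lambda$. Then*
$$W(\gamma_1)\le\max\{\pi,W(\gamma_0)\}+5\pi .$$

*Proof.* Choose $\phi$ continuously on the family. Let $\phi_-(\lambda)$ and $\phi_+(\lambda)$ be its initial and final values, so that $W=\phi_--\phi_+$. We claim that $\phi_+$ oscillates by less than $5\pi/2$ on any compact parameter interval on which $W>\pi$.

Suppose not. After adding a multiple of $2\pi$ to $\phi$, there is a subinterval on which $\phi_+\in[-\pi/2,0]$ and at whose ends $\phi_+$ takes the values $0$ and $-\pi/2$. Since $W>\pi$, each of these arcs has a unique point $q_\lambda$ with $\phi=0$. It is not the initial point, and it depends continuously on $\lambda$.

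When $\phi_+=0$, the point $q_\lambda$ is an exit point, and (6) gives $\dot x(q_\lambda)<0$.

When $\phi_+=-\pi/2$, the exit point has $x=0$ and $y<0$. There $F=0$ means $\dot x=\beta y$, so $\dot x-2y=(\beta-2)y>0$. Between $q_\lambda$ and the exit point,
$$\frac{d}{dt}(\dot x-2y)=\Omega_x<0$$
by (H3). Hence $\dot x(q_\lambda)>0$.

So $\dot x(q_\lambda)=0$ for some $\lambda$, and that orbit is symmetric about $q_\lambda$. Followed backwards from $q_\lambda$, it reaches an entry point after a winding of at most $\pi/2$. Then $W(\gamma_\lambda)\le\pi$, a contradiction. This proves the claim.

For passages, the same bound holds for $\phi_-$ by symmetry. For ejection arcs, $\phi_-$ oscillates by less than $2\pi$. Thus $W$ oscillates by less than $5\pi$ on any compact interval on which $W>\pi$, and the lemma follows. ∎

### End of the proof

Suppose that $N$ contains only finitely many EC orbits. Let $Z$ be the union of the finitely many regularized orbits that contain them. An arc through a point outside $Z$ has at most one collision.

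Let $N_0$ be the component of $\{F<0\}$ that contains the points $p_x$, $0<x<x_0$. It is a connected three-manifold containing $\Pi$. Since $Z$ is a countable union of compact smooth curves, $N_0\setminus Z$ is connected and dense in $N_0$. Therefore:

> $(**)$ An open subset of $N_0$ which is neither empty nor dense has a boundary point in $N_0\setminus Z$.

*Step 1: the windings of all ejection and collision arcs are bounded by a constant $W_1$.*

Remove from $\Lambda$ a nonempty finite set containing the initial points of the EC orbits in $N$. Let $I$ be one of the remaining intervals. Let $I'$ be a component of the set of points of $I$ at which an ejection arc starts.

By Lemmas 5 and 2, windings and lengths are bounded on $I'$. By Lemma 1, the lengths are at least $s_0$. If $I'$ had an endpoint in $I$, a limit arc would start there and end on $\{F=0\}$. By the choice of $I$ it would have no further collision, so by $(*)$ it would be an ejection arc. This contradicts the maximality of $I'$. Hence $I'=I$.

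There are finitely many intervals $I$ and finitely many removed points, so the bound follows for ejection arcs. It holds for collision arcs by symmetry.

*Step 2: the passages through $N_0$ have bounded length.*

Let $V$ be a component of the open set of their initial points. Let $B_V\subset N_0$ be the open set swept by the interiors of the passages that start in $V$. By Lemmas 5 and 2 these passages have bounded length. Orbits that start near $\Pi$ remain in $\{F<0\}$ for a long time, so $\overline{B_V}$ does not meet $\Pi$.

By $(**)$, $B_V$ has a boundary point $p\in N_0\setminus Z$. By Lemma 2, some passages $\gamma_k$ starting in $V$ converge to an arc $\gamma$ through $p$, with $F=0$ at both ends. If $\gamma$ were collision-free, it would be a passage starting in $V$, and then $p\in B_V$. So $\gamma$ has exactly one collision.

Thus $\gamma$ is a collision arc followed by an ejection arc, one of which may be absent, and $W(\gamma)\le2W_1$. Lemma 3(ii) gives $\inf_VW\le2W_1+4\pi$, and Lemma 5 gives
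$$\sup_VW\le2W_1+9\pi .$$
This bound does not depend on $V$, and Lemma 2(ii) completes the step.

*Step 3: contradiction.*

Let $B$ be the union of the sets $B_V$. It is not empty, as it contains $p_x$ for $x$ near $x_0$. By Step 2, the open set $O=N_0\setminus\overline B$ contains $\Pi$. By $(**)$, $O$ has a boundary point $p\in N_0\setminus Z$.

Since $p\in\overline B$, Step 2 and Lemma 2 show that $p$ lies on an arc with $F=0$ at both ends. At most one end is a collision. We assume that the final point is an exit point; the other case is the same with time reversed. Then all points near $p$ leave $N$ in forward time. In particular this holds on a nonempty open set $O'\subset O$.

The orbits that meet $\Lambda$ fill a set of zero volume. Take a point of $O'$ outside this set. Its backward orbit cannot leave $N$, for then the point would lie on a passage and belong to $B$. So almost every point of $O'$ belongs to the compact set $A$ of Lemma 2.

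Let $\varphi_s$ be the flow. The sets $\varphi_{-k}(A)\subset A$, $k\in\mathbb N$, have the same finite volume as $A$. Hence almost every point of $A$ lies in all of them, and its forward orbit never leaves $N$. This contradicts the choice of $O'$, and Theorem 4 is proved. ∎

## 5. Proof of Theorem 1

Since $\mu$ is arbitrary, it suffices to consider $P_1$.

### The case $C>C_{L_1}-\delta$

Take $\alpha=\beta=1-\nu$. Then $F=r^2(\dot\phi+1-\nu)$ and $\dot F=\Gamma-2\nu r\dot r$. Where both vanish, (4) gives
$$\dot\phi=\nu-1,\qquad \dot r=\frac{\Gamma}{2\nu r},\qquad \ddot r=(\nu^2-1)r+\Omega_r .$$
Substituting in $\ddot F=\Gamma_r\dot r+\Gamma_\phi\dot\phi-2\nu\dot r^2-2\nu r\ddot r$, we find that $\ddot F$ equals
$$E_\nu(z)=-2\nu r\Omega_r+\frac{\Gamma}{2\nu}\,\partial_r\Big(\frac\Gamma r\Big)+(1-\nu)\big[2\nu(1+\nu)r^2-\Gamma_\phi\big].\tag{7}$$

**Lemma 6.** *For every $\mu\in(0,1)$:*

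*(i) $2\Omega\le C_{L_1}$ on the circle $r=\ell$;*

*(ii) $\Omega_x<0$ for $x>0$, $r<\ell$;*

*(iii) $E_1>0$ on $0<r\le\ell$, except at $L_1$, where $\Omega_r=\Gamma=0$ and $\Gamma_\phi<0$.*

The proof is in the Appendix.

At $z=\ell$, $\nu=1$ we have $\partial_\nu E_\nu=\Gamma_\phi-4\ell^2<0$. So $E_\nu>E_1\ge0$ on a fixed neighbourhood of $L_1$ in the disc $r\le\ell$, for all $\nu<1$ close to $1$. Near the origin, $E_\nu=2\nu m/r+O(1)$. On the remaining compact set, $E_1>0$.

We can therefore fix $\nu\in(0,1)$ such that $E_\nu>0$ on $0<r\le\ell$. This is (H2) with $d=\ell$, for every $C$. Hypothesis (H3) is Lemma 6(ii).

At a point with $r=\ell$ and $F\le0$, Lemma 6(i) gives
$$(1-\nu)^2\ell^2\le|\dot z|^2\le C_{L_1}-C.$$
So (H1) holds for $C>C_{L_1}-\delta$ with $\delta=(1-\nu)^2\ell^2$. Theorem 4 now proves part (a).

### The case $C\le\mu(1-\mu)$

Put $q=z-\mu=\varrho e^{i\vartheta}$ and $U=m/r+\mu/r_2$. Then
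$$2\Omega-C=\varrho^2+2U+\mu(1-\mu)-C\ge\varrho^2+2U.$$
We use Thiele's regularization [20]: $z=\sin^2(\zeta/2)$, $\zeta=\xi+i\eta$ and $dt=J\,ds$, where $J=|dz/d\zeta|^2=rr_2$. Even multiples of $\pi$ correspond to $P_1$ and odd ones to $P_2$. The equations become
$$\zeta''+2iJ\zeta'=\nabla\Psi,\qquad|\zeta'|^2=2\Psi,\qquad\Psi=J(\Omega-C/2),\tag{8}$$
where $\Psi$ is analytic, positive and even in $\eta$. By the Maupertuis principle, the orbits are the geodesics of
$$\mathcal L=\int\Big(\sqrt{2\Omega-C}\,|dz|+\varrho^2d\vartheta\Big).$$

Since $\varrho^2<2\Omega-C$, this is a smooth Finsler metric on the $\zeta$ plane. It is invariant under $\zeta\mapsto\zeta+2\pi$ and $\zeta\mapsto-\zeta$. By the Cauchy–Schwarz inequality, the integrand is at least
$$\sqrt{2U}\,|d\varrho|\ge\sqrt{2/(\varrho+1)}\,|d\varrho|.$$
So on paths of bounded length starting at a given point, $\eta$ is bounded, and by periodicity so is $\xi$. Closed forward balls are therefore compact. By the Hopf–Rinow theorem [3, §6.6], shortest paths exist. They are simple smooth geodesics.

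Let $T_k$ be the line $\xi=k\pi$, $k\ge1$, and let $D_k=\operatorname{dist}(0,T_k)$. The sequence $D_k$ increases to infinity. Reflection in $T_k$ or in the real axis induces $z\mapsto\bar z$. It preserves the first term of $\mathcal L$ and changes the sign of the second. So reflecting a path and reversing its direction preserves its length.

Let $\gamma_k$ be a shortest path from $0$ to $T_k$, followed by its reversed reflection in $T_k$. Every path from $0$ to $2k\pi$ meets $T_k$, and so has length at least $2D_k$. Hence $\gamma_k$ is a shortest path from $0$ to $2k\pi$, and it is a symmetric orbit. It remains to exclude intermediate collisions for large $k$.

The real axis is not a solution of (8). By analyticity, it cuts $\gamma_k$ into finitely many pieces, each contained in an open half-plane.

*Upper pieces go from left to right, and lower pieces from right to left.* The form $\varrho^2d\vartheta$ vanishes along the real axis and has differential $2J\,d\xi\wedge d\eta$. By Stokes' theorem, its integral is positive on a piece with the other orientation. The reflection of such a piece in the real axis would be shorter.

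*Consecutive pieces lie in opposite half-planes.* Otherwise, using $\zeta\mapsto-\zeta$, we may assume that two upper pieces go from $a_-$ to $a$ and from $a$ to $a_+$, with $a_-<a<a_+$. At $a$ we have $\eta=\eta'=0$ and $\xi'\ne0$.

- If $\xi'>0$, then (8) gives $\eta''-b(s)\eta=-2J\xi'$ with $b$ continuous. Variation of constants yields $\eta<0$ nearby, a contradiction.
- If $\xi'<0$, the second piece starts inside the domain bounded by the first piece and $[a_-,a]$. It ends outside this domain, so the two pieces meet. This contradicts simplicity.

Let $0=a_0,a_1,\dots,a_l$ be the successive real points of the first half of $\gamma_k$. The midpoint is not real, since the two pieces meeting there would lie in the same half-plane. So the central piece is an upper piece from $a_l$ to $a_{l+1}=2k\pi-a_l$.

*If $l\ge1$, then $a_l<0$.* We show by descending induction that $a_{j-1}$ lies strictly between $a_j$ and $a_{j+1}$ for $1\le j\le l$. For $j=l$ this holds because $a_l<a_{l-1}<k\pi$.

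Suppose that $a_j$ lies between $a_{j+1}$ and $a_{j+2}$. The pieces ending at $a_j$ and at $a_{j+2}$ are disjoint and lie in the same half-plane, so $a_{j-1}$ lies between $a_{j+1}$ and $a_{j+2}$ too. Consecutive pieces have opposite directions, so $a_{j-1}$ and $a_{j+1}$ are on the same side of $a_j$. This completes the induction. The intervals are thus nested, and $a_l<a_0=0$.

Let $c_0$ be the length of the segment $[0,2\pi]$, and let $a'$ be the largest multiple of $2\pi$ not exceeding $a_l$. Since $a'\le0$,
$$D_k\le\operatorname{dist}(a',T_k)\le c_0+\operatorname{dist}(a_l,T_k).$$
So the part of $\gamma_k$ from $0$ to $a_l$ has length at most $c_0$. *Every collision on the first half of $\gamma_k$ is therefore at distance at most $c_0$ from $0$.*

Suppose that infinitely many $\gamma_k$ have an intermediate collision. By symmetry it occurs on the first half, so infinitely many of them pass through the same point $j\pi\ne0$. Their parts from $0$ to $j\pi$ coincide, since otherwise exchanging them would give a shortest path with a corner. So they are all initial segments of one geodesic.

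Choose two of them with $2D_k>c_0$ and $D_{k'}>2D_k$. The first half of $\gamma_{k'}$ then contains the collision $2k\pi$, at distance $2D_k>c_0$ from $0$. This is a contradiction.

Hence $\gamma_k$ is a symmetric EC orbit for all large $k$. The lengths $2D_k$ tend to infinity, so there are infinitely many of them. This proves part (b). ∎

### Proof of the Corollary

Let $w(s;\theta,C)$ be the orbit ejected in the direction $\theta$, with $C>C_{L_1}$. Consider a zero of $w$ with $s>0$, and let $w'_*\neq0$ be the velocity there. Near this zero, the equation $\operatorname{Re}(\bar w'_*w)=0$ defines an analytic function $s=S(\theta,C)$ on a rectangle. The nearby collisions are the zeros of the analytic function
$$M(\theta,C)=\operatorname{Im}(\bar w'_*w)\big|_{s=S}.$$
Countably many such charts cover all collisions. Call $C$ *focal* if $M(\cdot,C)\equiv0$ in some chart.

Suppose that $C$ is not focal. Then only finitely many EC orbits have length below a given bound, so the orbits of Theorem 1(a) have unbounded lengths. If their values of $n$ were bounded, the total variation of $r$ on them would be bounded too. Suitable subarcs of length one would then converge to an arc with constant $r\in(0,1)$ and $\dot\phi<0$. By (1) and (4), this arc would satisfy
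$$(2\Omega-C+r\Omega_r)^2=4r^2(2\Omega-C).$$
For fixed $r$ both sides are Laurent polynomials in $r_2$. The most singular term of $r\Omega_r$ is $\frac\mu2(1-r^2)r_2^{-3}$, so the two sides have poles of orders $6$ and $1$. They cannot agree on an interval. Hence $n$ is unbounded.

It remains to show that the focal values are countable. If not, $M\equiv0$ in some chart. We use two known facts.

- For $C>C_{L_1}$, the radial Liouville field centred at $P_1$ is transverse to the energy component around $P_1$ [1]. Thus this component is strictly star-shaped in canonical Levi-Civita variables.
- After the linear scaling of variables and time in [17, §5], the system is analytic in $\varepsilon=(1-\mu)^{1/3}(C-3\mu)^{-1/2}$ up to $\varepsilon=0$, where it is the harmonic oscillator. For fixed $n$ and small $\varepsilon>0$, exactly four ejection orbits collide at a time near $n\pi$.

Work in these variables, with Hamiltonian $H_\varepsilon$ on its zero level. Fix $\theta$ and decrease $\varepsilon$. By the local description above, the germ $S$ and the identity $M\equiv0$ can be continued as long as $S$ stays bounded.

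Let $\mathcal A$ be the integral of the radial Liouville form along the orbit up to the time $S$. Star-shapedness gives $S\le c\mathcal A$, uniformly on a compact interval $0\le\varepsilon\le\varepsilon_1$. Since both ends of the orbit lie on $w=0$, the first variation formula gives
$$|d\mathcal A/d\varepsilon|=\Big|\int_0^S\partial_\varepsilon H_\varepsilon\Big|\le c\mathcal A.$$
So $S$ stays bounded and the continuation reaches $\varepsilon=0$, where $S=n\pi$ for some $n\ge1$. This contradicts the second fact. ∎

## 6. Proof of Theorem 2

Theorem 1(b) covers $C\le0$. We use the large primary for $C\ge9/4$ and the small one for $0\le C\le9/4$.

### The large primary

Let $\mu\to0$, and take $d=19/20$ and $\alpha=\beta=1-\nu$ with $\nu=1/20$. By (7), $rE_\nu\to2\nu(1-\nu^2r^3)$ uniformly on $0<r\le d$, which gives (H2). Since $\ell\to1$, Lemma 6(ii) gives (H3). On $r=d$,
$$2\Omega-(1-\nu)^2d^2\longrightarrow 2/d+(2\nu-\nu^2)d^2<2.2 .$$
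So for small $\mu$, (H1) holds for all $C\ge9/4$, and Theorem 4 applies.

### The small primary

Here we use the spiralling of nearly parabolic orbits, the mechanism behind the large EC orbits of [12]. Let $m=1-\mu\to0$. By compactness it suffices to treat $(m,C)$ near $(0,C_0)$, for each $C_0\in[0,9/4]$. Put $u=\sqrt{3-C_0}$.

We keep the notation $q=\varrho e^{i\vartheta}$ and $U$ of Section 5, and set $\tilde G=\varrho^2(\dot\vartheta+1)$. Then $\ddot\varrho=\tilde G^2/\varrho^3+U_\varrho$ and $d\tilde G/dt=U_\vartheta$. For large $R$, in the region $\varrho\ge R$, $|\tilde G|\le3$,
$$-2\varrho^{-2}\le\ddot\varrho\le-\tfrac12\varrho^{-2},\qquad |d\tilde G/dt|\le cm|\ddot\varrho|,\qquad\dot\vartheta\le-\tfrac12 .\tag{9}$$

For $m=0$, consider the Kepler orbit that starts at $z=0$ with $\dot z=-ue^{i\sigma}$, where $|\sigma|\le\pi/4$. It starts with $\dot\varrho>0$ and has $|\tilde G|=|1+u\sin\sigma|<5/2$. Its sidereal energy is
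$$\tfrac12(u^2-1)+u\sin\sigma.$$
This increases with $\sigma$, is negative at $-\pi/4$ and is positive at $\sigma_+=\pi/4$. Choose $R$ large, and then $\sigma_-$ slightly below the parabolic value, so that:

- for $\sigma\in[\sigma_-,\sigma_+]$, the orbit reaches $\varrho=R$ with $\dot\varrho>0$ all the way and $|\tilde G|<5/2$;
- for $\sigma=\sigma_+$, it has $\dot\varrho^2>4/R$ there;
- for $\sigma=\sigma_-$, $\dot\varrho$ changes sign later on.

These are open conditions. We check that they persist for the orbits ejected from $P_1$ in the directions $-e^{i\sigma}$, once these have left a small disc $r\le r_0$.

In this disc $|\Gamma|\le cr^2$. So, while $r$ increases and $t\le1$, we have $|G|\le cr^2$ and $|\dot\phi|\le c$. Therefore
$$\dot r^2=3-C+2m/r+O(m+r^2).$$
The orbit thus reaches $r=r_0$ in time $O(r_0)$, with
$$z=-r_0e^{i\sigma}+O(r_0^2),\qquad \dot z=-ue^{i\sigma}+O\big(r_0+m/r_0+|C-C_0|\big).$$
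Fix $r_0$ small. The Kepler orbits through these states satisfy the three conditions, and their outgoing parts lie in $\varrho\ge1+r_0/2$. There the RTBP is a regular perturbation of the Kepler problem. So the conditions hold for the ejection orbits when $(m,C)$ is near $(0,C_0)$.

After the crossing of $\varrho=R$, and as long as $\dot\varrho\ge0$, the second inequality of (9) shows that $\tilde G$ changes by $O(m)$. Hence (9) remains valid. For $\sigma=\sigma_+$ the quantity $\dot\varrho^2-4/\varrho$ is positive and does not decrease, so $\dot\varrho$ never vanishes.

By (9), a first zero of $\dot\varrho$ is simple. The set of $\sigma$ for which such a zero exists is therefore open, and the time of the zero is continuous on it. This set contains $\sigma_-$ but not $\sigma_+$. So the time tends to infinity at the right end of the component of $\sigma_-$.

By (9), the value of $\vartheta$ at the zero then tends to $-\infty$, and it takes infinitely many values in $\pi\mathbb Z$. Each of them is a perpendicular crossing of the axis, reached without collision. Each gives a different symmetric EC orbit. ∎

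## 7. Results for the Hill problem

We prove Theorem 3 by applying Theorem 4 to the potential (3), with $d=\infty$. Hypothesis (H1) is clear, and (H3) holds because $\Omega_x=-x/r^3$. For (H2), one function works at all energies:
$$F=x\dot y-y\dot x+\tfrac16x^2+\tfrac23y^2=x\big(\dot y+\tfrac16x\big)-y\big(\dot x-\tfrac23y\big).$$
Here $g=\frac56x^2+\frac13y^2$ and $\Gamma=3xy$, so that
$$\dot F=3xy-\tfrac53x\dot x-\tfrac23y\dot y,$$
$$\ddot F=3(\dot xy+x\dot y)-\tfrac53(\dot x^2+x\ddot x)-\tfrac23(\dot y^2+y\ddot y).$$

If $F=0$ and $z\ne0$, there is $\lambda\in\mathbb R$ with $\dot x=\frac23y+\lambda x$ and $\dot y=-\frac16x+\lambda y$. Then $\dot F=2(xy-\lambda g)$, and (1) gives
$$\begin{aligned}
\dot xy+x\dot y&=-\tfrac16x^2+\tfrac23y^2+2\lambda xy,\\
\dot x^2+x\ddot x&=-\tfrac13x^2+\tfrac49y^2+\tfrac{10}3\lambda xy+\lambda^2x^2-x^2/r^3,\\
\dot y^2+y\ddot y&=\tfrac1{36}x^2+\tfrac53y^2-\tfrac73\lambda xy+\lambda^2y^2-y^2/r^3 .
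\end{aligned}$$
Adding these with the coefficients $3$, $-\frac53$ and $-\frac23$, we obtain
$$\ddot F=\frac{x^2+4y^2}{27}+\frac{2g}{r^3}+\lambda\dot F\qquad\text{on }\{F=0\}.$$
This is positive when $\dot F=0$. So (H2) holds for every value of the Jacobi constant, and Theorem 3 follows. ∎

## Appendix. Proof of Lemma 6

Parts (i) and (ii), and the sign of $\Omega_r$, are of a classical kind (compare [1, 4]). We include short proofs.

Put $f=r_2^{-3}-1$ and $\chi(v)=v^{-2}-v$. The function $\chi$ is decreasing and strictly convex on $v>0$, and $\chi(1)=0$. From (2),
$$\Omega_r=-m\chi(r)+\mu f\,(\cos\phi-r),\qquad \Gamma=-\mu f\,r\sin\phi,\qquad r_2^2=(\cos\phi-r)^2+\sin^2\phi .$$
The point $L_1$ is determined by $m\chi(\ell)=\mu\chi(1-\ell)$. There $\Omega_r=\Gamma=0$ and $\Gamma_\phi=-\mu f\ell<0$.

**(i)** On the circle $r=\ell$, the potential $\Omega$ is a convex function of $r_2\in[1-\ell,1+\ell]$. Its value at $1-\ell$ exceeds its value at $1+\ell$ by $2\mu\ell^3/(1-\ell^2)$. So the maximum is attained at $L_1$.

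**(ii)** For $0<x\le r<\ell$ we have $r_2\ge1-x$, and hence
$$\Omega_x=-mx(r^{-3}-1)+\mu(1-x)f\le-mx(\ell^{-3}-1)+\mu\chi(1-x).$$
The right-hand side is strictly convex in $x$ and vanishes at $x=0$ and $x=\ell$. So it is negative in between.

**(iii)** We have $1-r\le r_2\le1+r$, and $\chi(1-r)+\chi(1+r)>0$ by convexity. Therefore
$$f\,(\cos\phi-r)\le|f|\,r_2=|\chi(r_2)|\le\chi(1-r),$$
with equality in the last step only for $\phi=0$. It follows that
$$\Omega_r\le-m\chi(r)+\mu\chi(1-r)\le0\qquad\text{for }0<r\le\ell,$$
and that $\Omega_r$ vanishes there only at $L_1$.

Since $\partial_rf=3(\cos\phi-r)r_2^{-5}$, formula (7) gives
$$\frac{E_1}{2r}=-\Omega_r+\frac{3\mu^2\sin^2\phi}{4r_2^5}\,f\,(\cos\phi-r)=m\chi(r)-\mu f\,(\cos\phi-r)\Big[1-\frac{3\mu\sin^2\phi}{4r_2^5}\Big].$$
If $f\,(\cos\phi-r)\ge0$, the first expression proves the claim.

Suppose that $f\,(\cos\phi-r)<0$. Then $\cos\phi<r$, because $\cos\phi>r$ implies $r_2<1$ and $f>0$. Hence $r_2^2>1-r^2\ge1-\ell^2$. Since $\sin^2\phi\le r_2^2$, the bracket is positive, and so is $E_1$, provided that
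$$\mu\le\tfrac43(1-\ell^2)^{3/2}.\tag{10}$$

To prove (10), put $e=1-\ell$. The equation of $L_1$, together with $e^2\ell^2\le\frac14e\ell\le\frac18(e^2+\ell^2)$, gives
$$\mu=\frac{e^2(1-\ell^3)}{e^2+\ell^2-e^2\ell^2}\le\frac87\,\frac{e^2}{e^2+\ell^2}=\frac87\,\frac{(1-\ell^2)^2}{1-\ell^2+2\ell^3+2\ell^4}.$$
The last denominator is at least $1-\ell^2(1-2\ell)\ge26/27$. Thus $\mu\le\frac{108}{91}(1-\ell^2)^2$, which implies (10). ∎
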